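\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rn}{\mathbb R}
\newcommand{\sn}{\mathbb S}
\newcommand{\ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Round spheres in almost linear codimension]{Minimal and CMC proper-biharmonic round spheres in almost linear codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Biharmonic map; Minimal immersion; Spherical harmonics}
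\subjclass{53C42, 53C43, 58E20, 60B20}

\begin{abstract}
A minimal isometric immersion of a round $m$-sphere into $\sn^n$ is made of spherical harmonics of one degree $k$, which form a space of dimension $d_k$ of order $k^{m-1}$. Do Carmo and Wallach asked how small $n$ can be. We show that $n$ can be taken of order $k\log k$, whatever the dimension $m$, and that every value from $C_mk\log k$ to $d_k-1$ is attained by a full immersion. Our examples are unobstructed, and for unobstructed immersions the bound is sharp up to the logarithm. As a consequence we determine, apart from a short initial range, which spheres contain a full CMC proper-biharmonic submanifold with given positive constant curvature and given mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

Biharmonic maps are the critical points of the bienergy $\frac12\int_M|\tau(\phi)|^2\,v_g$, and they are called proper when they are not harmonic. For isometric immersions into the unit sphere $\sn^n$ with constant mean curvature $h=|H|$ (CMC), this fourth-order condition splits into two eigenvalue equations. Their study is therefore tied to that of minimal immersions.

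For surfaces of constant Gaussian curvature, Loubeau and Oniciuc~\cite{LO} described all CMC proper-biharmonic immersions, building on Calabi~\cite{Calabi}, Bryant~\cite{Bryant} and Miyata~\cite{Miyata}. When the curvature is positive, they are the diagonal sums of two Bor\r{u}vka spheres, of degrees $k<l$. Such a surface is full in $\sn^{2k+2l+1}$, that is, it lies in no smaller totally geodesic sphere. The curvature and the mean curvature thus determine the ambient dimension, and it is linear in the degrees.

In higher dimension the corresponding question contains an old problem on minimal submanifolds. Let $\cH_k$ be the space of spherical harmonics of degree $k$ on $\sn^m$, $m\geq2$. Its eigenvalue and its dimension are
$$ q_k=k(k+m-1),\qquad d_k=\binom{k+m}{m}-\binom{k+m-2}{m},$$
and $d_k$ has order $k^{m-1}$. By Takahashi's theorem~\cite{Takahashi}, a round $m$-sphere with a minimal isometric immersion into $\sn^n$ has radius $\sqrt{q_k/m}$ for some $k\geq1$, called the degree, and the components of the immersion lie in $\cH_k$. An orthonormal basis of $\cH_k$ gives the standard immersion, with $n=d_k-1$. Do Carmo and Wallach~\cite{dCW} showed that there are many others when $m\geq3$ and $k\geq4$, and asked for the least possible value of $n$.

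Moore~\cite{Moore} proved that $n\geq 2m-1$ when $k\geq2$, and Toth~\cite{Toth99,Toth00} obtained further lower bounds in various settings. For $m=3$, orbits of $SU(2)$ give examples with $n$ linear in $k$, see Mashimo~\cite{Mashimo}, DeTurck and Ziller~\cite{DZ} and Toth and Ziller~\cite{TZ}. This uses the group structure of $\sn^3$. For general $m$, the best upper bound that we are aware of has order $k^{m/2}$, and comes from the rank estimate of Barvinok~\cite{Barvinok} and Pataki~\cite{Pataki} for positive semi-definite solutions of linear equations.

Our main result, Theorem~\ref{thm:spheres}, is that the exponent does not depend on $m$. For $k\geq2$, there is a full minimal isometric immersion of degree $k$ into $\sn^n$ whenever
$$ C_m\,k\log k\leq n\leq d_k-1 .$$
It can be chosen to embed $\sn^m$ or $\rn P^m$, according to the parity of $k$. The linear law of the Bor\r{u}vka spheres thus persists in all dimensions, up to a logarithm, and there are no gaps among the larger values of $n$. A similar statement holds for all compact isotropy irreducible spaces (Theorem~\ref{thm:hom}), and the biharmonic counterpart is Theorem~\ref{thm:bih}.

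The immersions that we obtain are unobstructed, in the sense that their defining equations are transverse. Every unobstructed immersion has $n+1>k/m$ (Proposition~\ref{prop:lower}), so in this class the least ambient dimension is $k^{1+o(1)}$. We do not prove a linear lower bound for arbitrary immersions, we do not know whether the logarithm is needed, and we do not treat non-positive curvature.

The proof is probabilistic. We project a Gaussian family of spherical harmonics onto the set of solutions, through a convex problem whose Lagrange multiplier is confined to a ball. Concentration and symmetry then show that the multiplier does not reach the boundary of the ball, so that the equations hold exactly. Gaussian sampling is a classical source of approximate solutions of low rank~\cite{SYZ}, and the projection of a Gaussian vector onto a constraint set was used by Rothvoss~\cite{Rothvoss} in discrepancy theory. Barvinok and Rudelson~\cite{BR} gave a criterion for exact solvability which involves the same sum of squares of matrices as our identity~\eqref{eq:D}, but its hypothesis fails in the range of dimensions considered here.

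We now collect the facts on biharmonic immersions that will be needed. Manifolds are connected and the Laplacian $\Delta$ is non-negative.

\begin{theorem}\cite{BMO1,BMO2,Oniciuc}\label{thm:type}
Let $\phi:M^m\to\sn^n\subset\rn^{n+1}$ be a CMC proper-biharmonic immersion and $h=|H|$. Then $h\in(0,1]$ and, as a map into $\rn^{n+1}$, $\phi=\psi_1+\psi_2$ with
$$\Delta\psi_1=m(1-h)\psi_1,\quad \Delta\psi_2=m(1+h)\psi_2,\quad |\psi_1|=|\psi_2|=\tfrac1{\sqrt2}.$$
\end{theorem}

In the other direction, diagonal sums produce examples.

\begin{proposition}\cite[Propositions 1 and 4]{LO}\label{prop:diag}
Let $h\in(0,1]$ and let $u$, $u'$ be maps from $(M^m,g)$ into unit spheres, inducing the tensors $(1-h)g$ and $(1+h)g$, such that $\Delta u=m(1-h)u$ and $\Delta u'=m(1+h)u'$. Then $\frac1{\sqrt2}(u,u')$ is a proper-biharmonic isometric immersion with $|H|=h$.
\end{proposition}

To pass from local to global statements we use an extension property. For minimal immersions it is due to Wallach~\cite{Wallach}, and we include a proof in the form required.

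\begin{proposition}\label{prop:ext}
Let $\Omega\subset\sn^m$ be a connected open set and $u:\Omega\to\rn^N$ a map with $\Delta u=\lambda u$ and $|u|=1$. Then $\lambda=q_k$ for some $k\geq0$, and the components of $u$ are restrictions of elements of $\cH_k$.
\end{proposition}

\begin{proof}
The rotation fields $L_a=x_i\partial_j-x_j\partial_i$, $a=(i,j)$, $i<j$, commute with $\Delta=-\sum_aL_a^2$. If a vector-valued function $w$ has constant norm and $\Delta w=\lambda w$, then the identity $\Delta|w|^2=0$ reads $\sum_a|L_aw|^2=\lambda|w|^2$. By induction,
$$\sum_{a_1,\dots,a_s}|L_{a_1}\cdots L_{a_s}u|^2=\lambda^s .$$
For $x\in\Omega$ and $v\in T_x\sn^m$, the geodesic $\exp_x(tv)$ is an orbit of a field $\sum_a v_aL_a$, where the $v_a$ are linear in $v$ and $\sum_a|v_a|^2=|v|^2$. By the Cauchy--Schwarz inequality, the term of degree $s$ in the Taylor series of the analytic map $u\circ\exp_x$ is bounded by $(\sqrt\lambda|v|)^s/s!$, for complex $v$ as well. So the germ of $u$ at $x$ extends analytically to the ball of radius $\pi$ about $x$, and the extension satisfies the same two equations. Hence $u$ can be continued along every path. Since $\sn^m$ is simply connected, $u$ extends to $\sn^m$.
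\end{proof}

\section{Round spheres in $\sn^n$}

Minimal isometric immersions of a given degree are the solutions of a finite system of quadratic equations, invariant under the isometry group of the domain. We first solve such systems in general, with a number of unknowns which exceeds the number of equations by only a logarithmic factor (Theorem~\ref{thm:alg}). We then apply this to minimal immersions (Theorems~\ref{thm:hom} and~\ref{thm:spheres}) and, through diagonal sums, to biharmonic ones (Theorem~\ref{thm:bih}).

\subsection{Invariant systems of quadratic equations}

For real matrices we write $\la X,Y\ra=\tr(X^TY)$ and $|X|^2=\la X,X\ra$, while $\|\cdot\|$ always denotes an operator norm. The space of symmetric $d\times d$ matrices is $\Sym_d$.

\begin{theorem}\label{thm:alg}
Let a compact group $G$ act orthogonally and irreducibly on $\rn^d$, and let $\cE\subset\Sym_d$ be a subspace of dimension $p\geq1$, invariant under conjugation by $G$. For every integer
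$$N\geq 10^6\Big(1+\frac pd\Big)\log(2d)$$
there is a real $d\times N$ matrix $U$, of rank $\min(d,N)$, such that
$$\la F,UU^T\ra=\tr F\quad\text{and}\quad |FU|\geq\tfrac12|F|\qquad\text{for all }F\in\cE .$$
\end{theorem}

We fix the notation for the proof. Put $D=p/d$ and $\ell=\log(2d)$, and let $F_1,\dots,F_p$ be an orthonormal basis of $\cE$. By irreducibility, a symmetric matrix which commutes with $G$ is scalar. The matrix $\sum_aF_a^2$ does not depend on the basis, so it commutes with $G$, and its trace is $p$. Therefore
\begin{equation}\label{eq:D}
\sum_aF_a^2=D\,I .
\end{equation}
Let $\cM$ be the Euclidean space of $d\times N$ matrices, on which $G$ acts by left multiplication, and let
$$\cK=\{F\in\cE:\|F\|\leq\tfrac12\}.$$

The first lemma is deterministic. The matrix $U$ is our candidate for the solution nearest to $A$, and $F$ is its Lagrange multiplier.

\begin{lemma}\label{lem:proj}
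For every $A\in\cM$ there is a pair $(U,F)\in\cM\times\cK$ such that
\begin{equation}\label{eq:kkt}
(I+F)U=A\quad\text{and}\quad\la F'-F,UU^T-I\ra\leq0\quad\text{for all }F'\in\cK .
\end{equation}
If $(U,F)$ and $(\tilde U,\tilde F)$ are such pairs for $A$ and $\tilde A$, then
\begin{equation}\label{eq:lip}
|U-\tilde U|\leq2|A-\tilde A|\quad\text{and}\quad|(F-\tilde F)U|\leq4|A-\tilde A| .
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ maximise the smooth function $-\la(I+F)^{-1}A,A\ra-\tr F$ on the compact convex set $\cK$, and put $U=(I+F)^{-1}A$. The derivative of this function at $F$, in a direction $X\in\cE$, is $\la X,UU^T-I\ra$. This gives~\eqref{eq:kkt}.

Given two pairs, take $F'=\tilde F$ in the inequality for the first and $F'=F$ in the inequality for the second. Adding, we get
$$\la F-\tilde F,UU^T-\tilde U\tilde U^T\ra\geq0 .$$
With $\bar F=\frac12(F+\tilde F)$ we have
$$A-\tilde A=(I+\bar F)(U-\tilde U)+\tfrac12(F-\tilde F)(U+\tilde U).$$
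The inner product of the last term with $U-\tilde U$ is $\frac12\la F-\tilde F,UU^T-\tilde U\tilde U^T\ra\geq0$. As $I+\bar F\geq\frac12I$, it follows that $\la A-\tilde A,U-\tilde U\ra\geq\frac12|U-\tilde U|^2$, which proves the first estimate. The second follows from
$$(F-\tilde F)U=A-\tilde A-(I+\tilde F)(U-\tilde U)$$
and $\|I+\tilde F\|\leq\frac32$.
\end{proof}

In particular $U=U(A)$ is determined by $A$, and is a $2$-Lipschitz function of it. Uniqueness gives $U(gA)=gU(A)$ for $g\in G$. Moreover
\begin{equation}\label{eq:size}
\tfrac23|A|\leq|U(A)|\leq2|A| .
\end{equation}

From now on $A\in\cM$ is random, with independent centred Gaussian entries of variance $1/N$. Its law is $G$-invariant and $\ex|A|^2=d$. We denote by $A'$ an independent copy of $A$, and by $\ex'$ the expectation over $A'$ alone. The next lemma combines two standard inequalities.

\begin{lemma}\label{lem:gauss}
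Let $f$ be a locally Lipschitz map from $\cM$ to the self-adjoint operators of a Euclidean space of dimension $q$, such that $f$ and its differential have polynomial growth. At the points of differentiability put
$$v(A)=\max_{|x|=1}\ex'\,|df_A(A')\,x|^2 .$$
Then
$$\ex\,\|f(A)-\ex f(A)\|\leq\frac\pi2\big(2\log(2q)\;\ex\,v(A)\big)^{1/2}.$$
\end{lemma}

\begin{proof}
The Maurey--Pisier inequality~\cite[Theorem 2.2]{Pisier} bounds the left-hand side by $\frac\pi2\,\ex\,\ex'\|df_A(A')\|$. For fixed $A$, the operator $df_A(A')$ has the form $\sum_j\gamma_jM_j$, with independent standard Gaussian variables $\gamma_j$ and self-adjoint $M_j$, and $\|\sum_jM_j^2\|=v(A)$. By the non-commutative Khintchine inequality, in the form of~\cite[Theorem 4.1.1]{Tropp},
$$\ex'\Big\|\sum_j\gamma_jM_j\Big\|\leq\Big(2\log(2q)\Big\|\sum_jM_j^2\Big\|\Big)^{1/2}.$$
We conclude with Jensen's inequality.
\end{proof}

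Consider the closed $G$-invariant set
$$\cG=\{A\in\cM:\ |F\,U(A)|\geq\tfrac12|F|\ \text{ for all }F\in\cE\}.$$
Although $U(A)$ is not Gaussian, being Lipschitz and equivariant is enough for it to act almost conformally on $\cE$.

\begin{lemma}\label{lem:good}
The probability that $A\notin\cG$ is at most $1/7$.
\end{lemma}

\begin{proof}
For $W\in\cM$ define $T_W:\cE\to\cM$ by $T_WF=FW$. With $U=U(A)$, consider the positive semi-definite operators
$$S=T_U^*T_U\ \text{ on }\cE,\qquad \Phi=\sum_aF_aUU^TF_a\ \text{ on }\rn^d,$$
and put $\omega=\|\Phi\|+(1+D)\|S\|$. This variable is integrable, by~\eqref{eq:size}.

The matrix $\ex\,UU^T$ commutes with $G$, so it equals $cI$, and $\frac49\leq c\leq4$ by~\eqref{eq:size}. Since $\la F,SF\ra=\la F^2,UU^T\ra$, and by~\eqref{eq:D},
$$\ex\,S=c\Id,\qquad\ex\,\Phi=cD\,I .$$

We now bound the quantity $v$ of Lemma~\ref{lem:gauss} for $S$ and for $\Phi$. Fix a point $A$ at which $U$ is differentiable, and put $W=dU_A(A')$. Since $\|dU_A\|\leq2$,
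\begin{equation}\label{eq:cov}
\ex'\la B,W\ra^2\leq\frac4N|B|^2\quad\text{for all }B\in\cM .
\end{equation}

The differential of $S$ is $T_U^*T_W+T_W^*T_U$. For $F\in\cE$, \eqref{eq:cov} and \eqref{eq:D} give
\begin{align*}
\ex'|T_U^*T_WF|^2&=\sum_a\ex'\la FF_aU,W\ra^2\leq\frac4N\la F^2,\Phi\ra\leq\frac4N\|\Phi\|\,|F|^2,\\
\ex'|T_W^*T_UF|^2&=\sum_a\ex'\la F_aFU,W\ra^2\leq\frac{4D}N|FU|^2\leq\frac{4D}N\|S\|\,|F|^2 .
\end{align*}
Hence $v\leq8\omega/N$ for $S$.

The differential of $\Phi$ is $Y+Y^T$, where $Y=\sum_aF_aUW^TF_a$. For $x,y\in\rn^d$ we have $y^TYx=\la B_{x,y},W\ra$, with
$$B_{x,y}=\sum_aF_a\,xy^TF_aU,\qquad |B_{x,y}|^2=\sum_{a,b}\la F_ax,F_bx\ra\la U^TF_ay,U^TF_by\ra .$$
Summing over $y$ in an orthonormal basis of $\rn^d$, we obtain
$$\sum_y|B_{x,y}|^2=\sum_{a,b}\la F_ax,F_bx\ra\la F_a,SF_b\ra\leq\|S\|\sum_a|F_ax|^2=D\|S\|\,|x|^2 .$$
Summing over $x$ instead, we obtain
$$\sum_x|B_{x,y}|^2=\sum_a|U^TF_ay|^2\leq\|\Phi\|\,|y|^2 .$$
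By~\eqref{eq:cov}, $\ex'|Yx|^2\leq\frac{4D}N\|S\||x|^2$ and $\ex'|Y^Ty|^2\leq\frac4N\|\Phi\||y|^2$. Hence $v\leq8\omega/N$ for $\Phi$ too.

Both operators act on spaces of dimension $q\leq d^2$, so $\log(2q)\leq2\ell$. Put $t=(\ex\,\omega/(1+D))^{1/2}$ and $\varepsilon=9\cdot10^{-3}$. As $\pi\sqrt8<9$, Lemma~\ref{lem:gauss} and the hypothesis on $N$ yield
$$\ex\|S-c\Id\|\leq\varepsilon t,\qquad\ex\|\Phi-cD\,I\|\leq\varepsilon t .$$
Substituting in the definition of $\omega$ gives $t^2\leq2(c+\varepsilon t)\leq8+2\varepsilon t$, so $t\leq3$. If $A\notin\cG$, then $S$ has an eigenvalue smaller than $\frac14$, and $\|S-c\Id\|>\frac49-\frac14=\frac7{36}$. By Markov's inequality this has probability at most $\frac{36}7\cdot3\varepsilon<\frac17$.
\end{proof}

By~\eqref{eq:lip}, for $A\in\cG$ the multiplier $F=F(A)$ is also determined by $A$. The map $F:\cG\to\cE$ is $8$-Lipschitz for the norms $|\cdot|$, and $F(gA)=gF(A)g^{-1}$. This is enough to control its operator norm.

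\begin{lemma}\label{lem:scalar}
There is a real number $\tau$ such that, with probability at least $0.49$, we have both $A\in\cG$ and $\|F(A)-\tau I\|\leq\frac1{20}$.
\end{lemma}

\begin{proof}
By Kirszbraun's theorem~\cite{Kirszbraun}, $F$ extends to an $8$-Lipschitz map $\hat F:\cM\to\cE$. Replacing $\hat F(A)$ by $\int_Gg^{-1}\hat F(gA)g\,dg$, we may assume that the extension is equivariant. Then $\ex\hat F$ commutes with $G$, so $\ex\hat F=\tau I$ for some $\tau$.

At a point of differentiability, $d\hat F_A(A')=\sum_a\xi_aF_a$, where $\xi$ is a centred Gaussian vector whose covariance matrix has norm at most $64/N$. For a unit vector $x$,
$$\ex'\Big|\sum_a\xi_aF_ax\Big|^2\leq\frac{64}N\sum_a|F_ax|^2=\frac{64D}N .$$
Lemma~\ref{lem:gauss} gives $\ex\|\hat F-\tau I\|\leq4\sqrt2\,\pi\,(\ell D/N)^{1/2}\leq0.018$. So $\|\hat F-\tau I\|>\frac1{20}$ with probability at most $0.36$, and we conclude with Lemma~\ref{lem:good}.
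\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The variance of $|A|^2$ is $2d/N$, so $\frac45d\leq|A|^2\leq\frac65d$ except with probability at most $50/(dN)<0.01$. Almost surely, $A$ has rank $\min(d,N)$. We can therefore fix a matrix $A$ with these two properties and those of Lemma~\ref{lem:scalar}. Let $U=U(A)$ and $F=F(A)$. The eigenvalues of $F$ lie in $[-\frac12,\frac12]$ and differ from each other by at most $\frac1{10}$.

We claim that $\|F\|<\frac12$. The choice $F'=0$ in~\eqref{eq:kkt} gives
\begin{equation}\label{eq:zero}
\la F(I+F)^{-2}A,A\ra\geq\tr F .
\end{equation}
If $\frac12$ is an eigenvalue, the spectrum of $F$ lies in $[\frac25,\frac12]$. Since $s/(1+s)^2\leq\frac14$, the left-hand side of~\eqref{eq:zero} is at most $\frac3{10}d$, whereas $\tr F\geq\frac25d$. If $-\frac12$ is an eigenvalue, the spectrum lies in $[-\frac12,-\frac25]$, where $s/(1+s)^2\leq-1$. The left-hand side is then at most $-\frac45d$, whereas $\tr F\geq-\frac12d$. Both cases are impossible, which proves the claim.

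Thus $F$ is an interior point of $\cK$ in $\cE$, and~\eqref{eq:kkt} shows that $UU^T-I$ is orthogonal to $\cE$. The inequality in the statement holds because $A\in\cG$. Finally, $U=(I+F)^{-1}A$ has the same rank as $A$.
\end{proof}

\begin{remark}
The estimate of Barvinok and Pataki gives $N$ of order $\sqrt p$, and counting the $dN$ unknowns against the $p$ equations suggests $N$ of order $p/d$. Theorem~\ref{thm:alg} reaches the second value up to a logarithm. Symmetry enters only through~\eqref{eq:D} and through the fact that expectations are scalar.
\end{remark}

\subsection{Minimal immersions}

Let $(M^m,g)$ be a homogeneous space of a compact connected Lie group $G$, with irreducible isotropy representation. Choose an invariant inner product on the Lie algebra of $G$ which induces $g$; this is possible because all invariant metrics on $M$ are proportional. The corresponding Casimir operator acts on functions as $\Delta$. Let $V\subset C^\infty(M)$ be an irreducible real $G$-submodule, of dimension $d$, with eigenvalue $\lambda>0$.

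We recall the parametrisation of do Carmo and Wallach~\cite{dCW}. Let $f=(f_1,\dots,f_d)^T$ be an orthonormal basis of $V$ for the invariant probability measure, and define the $G$-equivariant linear map
$$\mathcal B:\Sym_d\to C^\infty(M)\oplus\Gamma(S^2T^*M),\qquad \mathcal B(X)=\tfrac1d\big(f^TXf,\ df^TX\,df\big).$$
A map $u:M\to\rn^N$ with components in $V$ can be written $u=d^{-1/2}U^Tf$ for a unique $d\times N$ matrix $U$, and then
$$\big(|u|^2,\la du,du\ra\big)=\mathcal B(UU^T).$$
By invariance and isotropy irreducibility, $\mathcal B(I)=(1,\frac\lambda mg)$. Let $\cE$ be the orthogonal complement of $\ker\mathcal B$. By Takahashi's theorem, $u$ is a minimal isometric immersion of $(M,\frac\lambda mg)$ into $\sn^{N-1}$ if and only if
\begin{equation}\label{eq:dcw}
\la F,UU^T\ra=\tr F\quad\text{for all }F\in\cE .
\end{equation}
It is full if and only if $U$ has rank $N$.

\begin{definition}
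Such an immersion is \emph{unobstructed} if the differential at $U$ of the map $U\mapsto\mathcal B(UU^T)$ is onto the image of $\mathcal B$.
\end{definition}

The differential of the projection of $UU^T$ onto $\cE$ is $2T_U^*$. So $u$ is unobstructed exactly when $F\mapsto FU$ is injective on $\cE$. In that case the solutions of~\eqref{eq:dcw} near $U$ form a smooth manifold of dimension $dN-\dim\cE$.

\begin{theorem}\label{thm:hom}
There is a constant $C$, depending only on $(M,g)$ and $G$, with the following property. For every $V$ as above and every integer $n$ with
$$C\,\frac{\lambda^{m/2}}{d}\,\log(2+\lambda)\leq n\leq d-1,$$
there is a full unobstructed minimal isometric immersion of $(M,\frac\lambda mg)$ into $\sn^n$, with components in $V$.
\end{theorem}

\begin{proof}
Let $X_1,\dots,X_r$ be an orthonormal basis of the Lie algebra of $G$. For $w\in V\otimes V$,
$$\sum_j|(X_j\otimes1+1\otimes X_j)w|^2\leq4\lambda|w|^2,$$
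so the eigenvalues of the Casimir operator on $\Sym_d\subset V\otimes V$ are at most $4\lambda$. On the sections of the homogeneous bundle $\rn\oplus S^2T^*M$, the Casimir operator is self-adjoint and has the principal symbol of the Laplacian. Since $\mathcal B$ is equivariant, its image lies in the sum of the eigenspaces with eigenvalue at most $4\lambda$. By Weyl's law, and as $\lambda$ is bounded away from zero,
$$\dim\cE\leq C'\lambda^{m/2},\qquad d\leq C'\lambda^{m/2},$$
with $C'$ independent of $V$. For $C$ large enough, Theorem~\ref{thm:alg} applies with $N=n+1$. It provides a solution $U$ of~\eqref{eq:dcw}, of rank $N$, for which $F\mapsto FU$ is injective on $\cE$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:spheres}
For every $m\geq3$ there is a constant $C_m$ such that, for all integers $k\geq2$ and $n$ with
$$C_m\,k\log k\leq n\leq d_k-1,$$
there is a full unobstructed minimal isometric immersion
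$$u:\sn^m\big(\sqrt{q_k/m}\,\big)\to\sn^n .$$
It can be chosen to be an embedding if $k$ is odd, and to induce an embedding of $\rn P^m$ if $k$ is even.
\end{theorem}

\begin{proof}
The module $V=\cH_k$ of $SO(m+1)$ is irreducible, $\lambda=q_k$ has order $k^2$, and $d=d_k$ has order $k^{m-1}$. So the lower bound in Theorem~\ref{thm:hom} has order $k\log k$, and only the last assertion needs a proof.

Put $P=\sn^m$ if $k$ is odd and $P=\rn P^m$ if $k$ is even. The function $\la f(x),f(y)\ra$ is a positive multiple of the Gegenbauer polynomial of degree $k$ in $\la x,y\ra$, whose absolute value on $[-1,1]$ is maximal only at the endpoints. Therefore $f$ is injective on $P$. For $s\geq2m+1$ and almost every $d\times s$ matrix $Z$, the map $Z^Tf$ is injective on $P$ as well, because each pair of distinct points excludes a linear space of matrices of codimension $s>2m$.

After enlarging $C_m$, we may write $n+1=N_0+2m+1$, where Theorem~\ref{thm:hom} gives an unobstructed solution $U_0$ of~\eqref{eq:dcw} with $N_0$ independent columns. Choose $Z$ as above, with $s=2m+1$, such that $(U_0,Z)$ has rank $n+1$. By the implicit function theorem, for small $t$ there are matrices $U_t$, tending to $U_0$ as $t\to0$, with
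$$\la F,U_tU_t^T\ra=\tr F-t^2\la F,ZZ^T\ra\quad\text{for all }F\in\cE .$$
For small $t\neq0$, the matrix $(U_t,tZ)$ solves~\eqref{eq:dcw}, has rank $n+1$ and is unobstructed. The corresponding immersion is injective on the compact manifold $P$, hence it embeds $P$.
\end{proof}

The power of $k$ cannot be lowered in this statement.

\begin{proposition}\label{prop:lower}
An unobstructed minimal isometric immersion of degree $k$ of a round $m$-sphere into $\sn^n$ satisfies $n+1>k/m$.
\end{proposition}

\begin{proof}
Since $F\mapsto FU$ is injective, $(n+1)d_k\geq\dim\cE$. The first component of $\mathcal B$ maps onto the span of the products of two elements of $\cH_k$. This space is $SO(m+1)$-invariant and contains the square of a zonal harmonic. By the linearisation formula for Gegenbauer polynomials~\cite[Theorem 6.8.2]{AAR}, that square has a non-zero component in each of $\cH_0,\cH_2,\dots,\cH_{2k}$. Hence
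$$\dim\cE\geq\sum_{j=0}^kd_{2j}=\binom{2k+m}{m}\geq\frac{2k+m}m\binom{k+m-1}{m-1}.$$
On the other hand, $d_k=\binom{k+m-1}{m-1}+\binom{k+m-2}{m-1}\leq2\binom{k+m-1}{m-1}$.
\end{proof}

\begin{remark}[projective spaces]
On the complex and quaternionic projective spaces and on the Cayley plane, the $k$-th eigenspace is irreducible, its eigenvalue has order $k^2$ and its dimension has order $k^{m-1}$. For these spaces too, Theorem~\ref{thm:hom} gives full minimal isometric immersions for all $n$ from $Ck\log k$ to $d-1$.
\end{remark}

\subsection{CMC proper-biharmonic submanifolds of positive constant curvature}

We can now give the higher-dimensional counterpart of~\cite[Proposition 8]{LO}. The first part is a direct consequence of the results recalled in the introduction, and the second rests on Theorem~\ref{thm:spheres}.

\begin{theorem}\label{thm:bih}
Let $m\geq3$.
\begin{enumerate}
\item[i)] Let $\phi:M^m\to\sn^n$ be a full CMC proper-biharmonic immersion, where $M$ has constant sectional curvature $K>0$. Then there are integers $0\leq k<l$ such that
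\begin{equation}\label{eq:Kh}
K=\frac{2m}{q_k+q_l},\qquad|H|=\frac{q_l-q_k}{q_l+q_k},
\end{equation}
and $n\leq d_k+d_l-1$.
\item[ii)] There is a constant $C_m'$ such that, for all integers $0\leq k<l$ with $l\geq2$, and every $n$ with
$$C_m'\,l\log l\leq n\leq d_k+d_l-1,$$
there is a full CMC proper-biharmonic immersion of a round $m$-sphere into $\sn^n$ which satisfies~\eqref{eq:Kh}. It can be chosen to be an embedding if $k$ or $l$ is odd, and to induce an embedding of $\rn P^m$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Put $h=|H|$ and identify an open subset of $M$ with a connected open subset of $\sn^m(1/\sqrt K)$. Apply Proposition~\ref{prop:ext} to the maps $\sqrt2\,\psi_1$ and $\sqrt2\,\psi_2$ of Theorem~\ref{thm:type}. We find
$$m(1-h)=Kq_k,\qquad m(1+h)=Kq_l$$
for some $k<l$, which is~\eqref{eq:Kh}. The components of $\phi$ are analytic and linearly independent, so they remain independent on the open subset, where they belong to $\cH_k\oplus\cH_l$. Thus $n+1\leq d_k+d_l$.

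ii) For each $j\geq0$ there is an integer $a_j\leq d_j$ with the following property: for every $N\in[a_j,d_j]$ there is a map $u_j:\sn^m\to\sn^{N-1}$, with linearly independent components in $\cH_j$, which induces $q_j/m$ times the unit metric. For $j=0$ and $j=1$, take the constant map and the identity, with $a_j=d_j$. For $j\geq2$, Theorem~\ref{thm:spheres} and the standard immersion allow us to take $a_j\leq C_mj\log j+2$. For $j\geq1$ we may also require that $u_j$ embed $\sn^m$ or $\rn P^m$, according to the parity of $j$.

Choose $C_m'$ such that $a_k+a_l\leq C_m'\,l\log l$ whenever $k<l$ and $l\geq2$. Then $n+1=N_1+N_2$ with $N_1\in[a_k,d_k]$ and $N_2\in[a_l,d_l]$. Let $u_k$ and $u_l$ be the corresponding maps, and define $K$ and $h=|H|$ by~\eqref{eq:Kh}. For the metric $g$ of curvature $K$, these maps have eigenvalues $m(1-h)$ and $m(1+h)$, and induce $(1-h)g$ and $(1+h)g$. By Proposition~\ref{prop:diag},
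$$\phi=\tfrac1{\sqrt2}(u_k,u_l)$$
is a proper-biharmonic isometric immersion with mean curvature $h$. It is full because $\cH_k\cap\cH_l=\{0\}$, and the assertion on embeddings follows from that for $u_k$ and $u_l$.
\end{proof}

For surfaces, the pair $(k,l)$ allows only the value $n=d_k+d_l-1$, which is odd. For $m\geq3$ there are of the order of $l^{m-1}$ values of $n$ compatible with part~i), and all but $O(l\log l)$ of them occur. One can also fix the ambient sphere and count the geometries that it contains.

\begin{corollary}
For every $m\geq3$ there is $c_m>0$ such that, for all large $n$, the CMC proper-biharmonic immersions of round $m$-spheres into $\sn^n$, not necessarily full, realise at least $c_m\,n^2/(\log n)^2$ different pairs $(K,|H|)$.
\end{corollary}

\begin{proof}
Let $k<l$, with $l\geq2$ and $C_m'\,l\log l\leq n$. If $n\leq d_k+d_l-1$, the pair $(k,l)$ is realised in $\sn^n$ by Theorem~\ref{thm:bih}. Otherwise the diagonal sum of the two standard maps realises it in a totally geodesic subsphere. By~\eqref{eq:Kh}, different pairs $(k,l)$ give different pairs $(K,|H|)$.
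\end{proof}

\end{document}
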